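\documentclass[11pt]{amsart}
\usepackage[margin=1.00in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\sO{{\mathcal O}}
\newcommand\sI{{\mathcal I}}
\newcommand\sN{{\mathcal N}}
\newcommand\sS{{\mathcal S}}
\newcommand\sH{{\mathcal H}}
\newcommand\sP{{\mathcal P}}
\newcommand\rp{{\mathbf P}}
\newcommand\rc{{\mathbf C}}
\newcommand\rz{{\mathbf Z}}
\newcommand\Hilb{{\rm Hilb}}
\newcommand\Def{{\rm Def}}
\newcommand\spn[1]{\langle #1\rangle}

\title{Deformations of higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ in a sufficiently positive embedding. We prove that every embedded deformation of a secant variety of $X$ is the secant variety of a unique deformation of $X$, except possibly for the last $24n+3$ proper secant varieties. It follows that the variety of forms of large degree and border rank at most $r$ is rigid, for $r$ almost up to the generic rank. We also determine the abstract deformations of secant varieties of non-hyperelliptic curves of large degree.
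\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, embedded by a very ample line bundle $L$ in the space $\rp=\rp(V)$ of lines in $V=H^0(X,L)^\vee$. For $r\geq 2$ its $r$-th secant variety is
$$\Sigma=\sigma_r(X)=\overline{\bigcup_{x_1,\ldots,x_r\in X}\rp\spn{x_1,\ldots,x_r}}\;\subset\;\rp .$$
It is natural to ask whether a small deformation of $\Sigma$ inside $\rp$ must again be a secant variety, that is, whether secant varieties fill out open subsets of the Hilbert scheme.

To our knowledge this has been understood only when $\Sigma$ has explicit equations, typically determinantal ones. The basic example is the variety of matrices of bounded rank, which is rigid unless it is a hypersurface, by a theorem of Svanes \cite{Sv}; see \cite{FF,KM} for determinantal schemes in general. The singularities and syzygies of secant varieties have been described for curves by Ein, Niu and Park \cite{ENP1,ENP2}, and for small $n$ or $r$ in \cite{Ul,CLPS}, assuming that $L$ is positive enough with respect to $r$. In general, however, neither the equations nor the singular locus of $\Sigma$ is known, even for Veronese varieties (\emph{cf}. \cite{LO,FH}).

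Our main result answers the question for all but a bounded number of the secant varieties of $X$. The positivity required of $L$ does not depend on $r$. We write $\Hilb_Y$ for the functor of Artin rings of deformations of a subscheme $Y$ inside $\rp$.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ and let $H$ be an ample line bundle. There is an integer $d_0$ such that the following holds for every $L=H^{d}$ with $d\geq d_0$ and every $r$ with
$$2\leq r\leq \frac{h^0(X,L)}{n+1}-24n-3 .$$
Each embedded deformation of $\Sigma=\sigma_r(X)$ over an Artinian local $\rc$-algebra is the $r$-th secant variety of a unique embedded deformation of $X$. This defines a closed immersion $\Hilb_\Sigma\hookrightarrow\Hilb_X$. Moreover, all points of the Hilbert scheme in a neighborhood of $[\Sigma]$ are $r$-th secant varieties of smooth varieties.
\end{theorem}

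The proof is completed in \S\ref{secproof}. By a theorem of Alexander and Hirschowitz \cite{AH2}, for large $d$ one has $\Sigma=\rp$ once $r\geq h^0(X,L)/(n+1)$. So at most $24n+3$ proper secant varieties are left out, from a total which grows like $d^n$. We do not claim that this constant is optimal, but some restriction is necessary, since a secant variety which is a hypersurface can be smoothed. The statement also fails for rational normal curves: their secant varieties are cut out by the maximal minors of Hankel matrices, and a general perturbation of the entries gives a flat deformation with a smaller singular locus.

The proof does not use equations. We compare the deformations of $\Sigma$ with those of its parameterization by a smooth variety, and we only control this comparison outside codimension two. Two conditions make this possible. Call \emph{$q$-cluster} a flat limit of unions of $q$ distinct double points of $X$, and consider the property:
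\begin{itemize}
\item[$(P_k)$] for general $x\in X^k$, and for \emph{every} $q$-cluster $Z$ with $q\leq 4$ disjoint from $x$, the scheme $2x\sqcup Z$ imposes independent conditions on $|L|$.
\end{itemize}
Under $(P_k)$, projection from the span $T_x$ of the tangent spaces at $x_1,\ldots,x_k$ is an immersion of the blow-up of $X$ at these points. Let $\sN_x$ be its normal bundle twisted by $\sO(-1)$. The second property is the condition that appears in the non-extendability theorem of Zak and L'vovsky \cite{Lv}:
\begin{itemize}
\item[$(Z_k)$] for general $x\in X^k$, the natural map $V/T_x\rightarrow H^0(\sN_x)$ is surjective.
\end{itemize}

\begin{criterion}\label{cri}
Let $n\geq1$ and $r\geq 2$. If $(X,L)$ satisfies $(P_{r-1})$ and $(Z_{r-1})$, then the conclusions of Theorem \ref{main} hold for $\Sigma=\sigma_r(X)$. Furthermore, any variety having $\Sigma$ as a scheme-theoretic hyperplane section is a cone over $\Sigma$.
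\end{criterion}

The link between tangential projections and the structure of $\sigma_r(X)$ along $\sigma_{r-1}(X)$ is due to Ciliberto and Russo \cite{CR}; see also \cite{ENP2}. We use it in the following form. Condition $(P_{r-1})$ implies that a normal vector field along $\Sigma$ restricts to a Laurent polynomial on a general secant plane. Condition $(Z_{r-1})$ removes the poles, and forces the resulting linear function to come from a normal vector field along $X$.

When $r$ is close to its largest value, $(P_{r-1})$ no longer follows from vanishing theorems. It is a statement about Terracini loci and base loci of tangential projections, which are studied in \cite{BC,BBF,BBS}. We prove it by a counting argument (Proposition \ref{count}): if it failed, the many subsets of a set of general points would produce more irreducible components of a certain linear section than B\'ezout's theorem allows.

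For Veronese varieties the bounds are effective. Here $\sigma_r(X)$ is the variety of forms of border Waring rank at most $r$. We say that $Y\subset\rp$ is \emph{rigid} if the Hilbert scheme is smooth at $[Y]$ and the ${\rm PGL}(V)$-orbit of $[Y]$ is open in it.

\begin{theorem}\label{veronese}
Let $n\geq2$, $d\geq 13$, $r\geq2$ and $N=\binom{n+d}{n}$. The variety of forms of degree $d$ in $n+1$ variables with border rank at most $r$ is rigid, and is a hyperplane section only of cones, in each of the following cases:
\begin{enumerate}
\item[(a)] $(n+1)(r-1)\leq\binom{n+d-8}{n}$;
\item[(b)] $N\geq 16d(n+1)^3$ and $r\leq \frac{N}{n+1}-16n^2-4n-3$.
\end{enumerate}
\end{theorem}

The first inequality in (b) fails for only finitely many of the pairs $(n,d)$ considered. For curves we obtain an isomorphism of functors, and we can dispense with the embedding.

\begin{theorem}\label{curves}
Let $C$ be a smooth non-hyperelliptic curve of genus $g\geq3$, let $r\geq 2$, and suppose $\deg L\geq 8g+2r-9$. Then for $\Sigma=\sigma_r(C)$ we have
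$$\Hilb_\Sigma\simeq\Hilb_C\quad\mbox{ and }\quad\Def_\Sigma\simeq\Def_{(C,L)} .$$
In particular $\Def_\Sigma$ is unobstructed, with tangent space of dimension $4g-3$.
\end{theorem}

\begin{problem}
For $n\geq 2$ we do not know whether $\Hilb_\Sigma\hookrightarrow\Hilb_X$ is always an isomorphism; this amounts to the flatness of secant varieties in families. It would also be desirable to treat Segre varieties, which contain lines and therefore do not satisfy $(P_k)$.
\end{problem}

\subsection*{Notation}
We work over $\rc$, and varieties are integral. For a finite subscheme $Z\subset X$, the span $\spn Z\subset V$ is the image of $H^0(Z,L|_Z)^\vee$. We call $Z$ \emph{independent} if $\dim\spn Z$ equals its length. Subschemes of independent schemes are independent. The scheme $2Z$ is defined by $\sI_Z^2$. For $p\in X$ we put $T_p=\spn{2p}$, the affine tangent space. A tuple $x$ of distinct points is also viewed as a reduced subscheme, and $T_x=\sum_i T_{x_i}$. We write $N_Y$ for the normal sheaf of $Y\subset \rp$, and $\sP^1(L)$ for the bundle of first-order principal parts of $L$.

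\section{Secant maps}

We first record some elementary facts on clusters. A $q$-cluster has length $q(n+1)$, and a disjoint union of clusters is a cluster. If $\xi$ varies in a flat family of finite local complete intersections, then so does $2\xi$ vary flatly, because $\sI_\xi/\sI_\xi^2$ is free of rank $n$ over $\sO_\xi$. In particular $2\zeta$ is a $2$-cluster for every $\zeta$ of length two. By adding general double points one sees that $(P_k)$ implies $(P_{k-1})$, and that it suffices to check $(P_k)$ for $q=4$.

Throughout this section we assume $(P_{r-1})$. Then $r+3$ general double points are independent.

\subsection{Tangential projections}
Fix a general $x\in X^{r-1}$. Let $\pi:X_x\rightarrow X$ be the blow-up at $x$, with exceptional divisor $E=\sum E_i$. (For $n=1$ this means $X_x=X$ and $E_i=x_i$.) Put
$$L_x=\pi^*L(-2E),\qquad V_x=V/T_x=H^0(X_x,L_x)^\vee .$$
The variety $X_x$ parameterizes a flat family of subschemes $x+y\subset X$ of length $r$. For $y\notin E$ this is $x\sqcup y$. For $y\in E_i$ it is obtained from $x$ by replacing $x_i$ with the scheme $\zeta$ of length two in the direction $y$. By $(P_{r-1})$ and $(P_{r-2})$, the scheme $2(x+y)$ is independent for \emph{all} $y\in X_x$. We define $\sN_x$ to be the vector bundle on $X_x$ with fibers $V/\spn{2(x+y)}$. Its rank is at least $3(n+1)$. The next lemma shows that this agrees with the description in the Introduction.

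\begin{lemma}\label{projection}
The system $|L_x|$ defines an immersion, and there is an exact sequence
\begin{equation}\label{normal}
0\longrightarrow\sP^1(L_x)^\vee\longrightarrow V_x\otimes\sO_{X_x}\longrightarrow\sN_x\longrightarrow0 .
\end{equation}
If $(Z_{r-1})$ holds, then $H^0(X_x,\sN_x\otimes L_x^{-m})=0$ for all $m\geq1$.
\end{lemma}

\begin{proof}
For the first statement we must see that $V_x^\vee$ surjects onto the $1$-jets of $L_x$ at $y$, with kernel the sections vanishing on $2(x+y)$. This is clear for $y\notin E$. For $y\in E_i$ choose coordinates with $\sI_\zeta=(u^2,v_2,\ldots,v_n)$. Then $V_x^\vee$ surjects onto $\mathfrak m_{x_i}^2/\sI_\zeta^2$, which has basis $u^2,u^3,uv_2,\ldots,uv_n$. In the chart $v_j=uv_j'$, division by $u^2$ identifies this space with $\sO_{X_x}/\mathfrak m_y^2$, as required.

If the second statement fails, then after multiplying by a section of $L_x^{m-1}$ we get a non-zero section $s$ of $\sN_x\otimes L_x^{-1}$. Multiplication by $s$ embeds $V_x^\vee$ in $H^0(\sN_x)$, and by $(Z_{r-1})$ this embedding is onto. So all sections of $\sN_x$ lie in a subsheaf of rank one. This is impossible, as $\sN_x$ is globally generated of rank at least two.
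\end{proof}

\subsection{The secant map}
Let $\sH$ be the open subset of the Hilbert scheme $X^{[r]}$ formed by the schemes $\xi$ that are supported at $r$ or $r-1$ points and have $2\xi$ independent. It is smooth and irreducible of dimension $rn$, and the non-reduced schemes form a prime divisor in it. Put
$$\widehat B=\big\{(\xi,w)\in\sH\times V\,\big|\,w\in\spn\xi,\ w\notin\spn{\xi'}\mbox{ for all }\xi'\subsetneq\xi\big\},\qquad B=\widehat B/\rc^* .$$
These are smooth varieties. The \emph{secant map} $\beta:B\rightarrow\rp$ sends $(\xi,w)$ to $[w]$, and has dense image in $\Sigma$. We use the same letter for the map from $\widehat B$ to the affine cone $\widehat\Sigma\subset V$.

We need Terracini's lemma at every point of $\widehat B$.

\begin{lemma}\label{terracini}
The differential of $\beta$ at $(\xi,w)\in\widehat B$ is injective, with image $\spn{2\xi}$.
\end{lemma}

\begin{proof}
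The tangent space to $\widehat B$ is an extension of ${\rm Hom}(\sI_\xi/\sI_\xi^2,\sO_\xi)$ by $\spn\xi$, and the differential is the inclusion on $\spn\xi$. A tangent vector lying over a homomorphism $\theta$ is sent to a functional whose restriction to $H^0(\sI_\xi\otimes L)$ is $-w\circ\theta$. Thus the image lies in $\spn{2\xi}$, and we have to show that
$${\rm Hom}(\sI_\xi/\sI_\xi^2,\sO_\xi)\longrightarrow\spn{2\xi}/\spn\xi=H^0(\sI_\xi/\sI_\xi^2\otimes L)^\vee,\qquad\theta\mapsto w\circ\theta,$$
is bijective. It is injective because $w$ annihilates no non-zero submodule of $L|_\xi$, and both sides have dimension $rn$.
\end{proof}

So $\beta$ is unramified, and its normal bundle is $N_\beta=\sN\otimes\beta^*\sO(1)$, where $\sN$ has fibers $V/\spn{2\xi}$. We set
$$B^\circ=\beta^{-1}(\Sigma_{\rm reg}),$$
and we denote by $\widehat B^\circ$ its preimage in $\widehat B$. The map $B^\circ\rightarrow\Sigma$ is \'etale.

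\subsection{Smoothness in codimension one}
A point of $B$ lies outside $B^\circ$ when a second branch of $\Sigma$ passes through its image. Such a branch may come from an arbitrary degeneration of $r$ points, but it can always be detected on a small cluster.

\begin{prop}\label{codim}
The complement of $B^\circ$ in $B$ has codimension at least two.
\end{prop}

\begin{proof}
Suppose that $D\subset\widehat B$ is a prime divisor mapping into the singular locus of $\widehat\Sigma$. Its image in $\sH$ has codimension at most one. We claim that for general $(\xi,w)\in D$ we can write $\xi=x+y$ with $x\in X^{r-1}$ general and $y\in X_x$. This is clear if $D$ dominates $\sH$ or the divisor of non-reduced schemes. In the remaining case, note that a prime divisor of $X^r$ dominates $X^{r-1}$ under at least one of the $r$ projections. Otherwise it would be a union of fibers of each of them, hence all of $X^r$.

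By Lemma \ref{terracini}, a small analytic neighborhood of $(\xi,w)$ maps isomorphically onto a smooth branch $S_1$ of $\widehat\Sigma$ at $w$, and $D$ maps onto a smooth hypersurface $\Delta\subset S_1$. All points of $\Delta$ are singular on $\widehat\Sigma$, so $\Delta$ lies in a second branch $S_2$. After moving $w$ slightly along $\Delta$, there is a smooth point $\widetilde w$ of the normalization of $S_2$ lying over $w$, and a smooth hypersurface through $\widetilde w$ which maps locally isomorphically onto $\Delta$.

Choose a sequence of general points converging to $\widetilde w$, and let $w_k\in S_2$ be their images. We may assume that $w_k\notin S_1$, and that $(\eta_k,w_k)\in\widehat B^\circ$ for some reduced scheme $\eta_k$. Order the points of each $\eta_k$. We pass to a subsequence along which each of these points converges, along which the schemes $\eta$ and $2\eta$ converge for each subtuple $\eta$ of $\eta_k$, and along which the tangent spaces $\spn{2\eta_k}$ converge to a subspace $\Lambda\subset V$. By continuity of the differential of the normalization map, $\Lambda$ contains the tangent space of $\Delta$ at $w$. The latter is a hyperplane in $\spn{2\xi}$, and therefore
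\begin{equation}\label{bound}
\dim\big(\spn{2\xi}+\Lambda\big)\leq r(n+1)+1 .
\end{equation}

We claim that $\eta_k$ converges to $\xi$. Suppose first that the limit cycle differs from the cycle of $\xi$. Then there is a point $p$ at which $\xi$ has length $e\in\{0,1,2\}$, while at least $e+1$ points of $\eta_k$ tend to $p$. Select $e+1$ of them. Their double points converge to an $(e+1)$-cluster $Z$ supported at $p$, and $\spn Z\subset\Lambda$. Let $\xi'$ be the part of $\xi$ away from $p$. The scheme $Z\sqcup2\xi'$ has length $(r+1)(n+1)$. It is the disjoint union of some of the $2x_i$ and of a $q$-cluster with $q\leq4$. (The value $q=4$ is needed only when $\xi$ is non-reduced and $e=1$.) So it is independent. Its span lies in $\spn{2\xi}+\Lambda$, which contradicts \eqref{bound}.

Hence the cycles agree, and the claim follows if $\xi$ is reduced or $n=1$. Otherwise write $\xi=\zeta\sqcup\xi'$ with $\zeta$ of length two supported at $p$. The two points of $\eta_k$ tending to $p$ converge to a scheme $\zeta'$ of length two. Suppose $\zeta'\neq\zeta$, and choose coordinates with
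$$\sI_\zeta=(u^2,v,z_3,\ldots,z_n),\qquad\sI_{\zeta'}=(u,v^2,z_3,\ldots,z_n).$$
The structure sheaf of $2\zeta\cap2\zeta'$ is spanned by $1,u,v,z_3,\ldots,z_n,uv$. So $2\zeta\cup2\zeta'$ has length at least $4(n+1)-(n+2)=3n+2$. It is contained in a $3$-cluster at $p$, obtained by letting two points approach $p$ along $\zeta$ and $\zeta'$. Thus $(2\zeta\cup2\zeta')\sqcup2\xi'$ is independent, of length at least $r(n+1)+n$. As $n\geq2$, this again contradicts \eqref{bound}, and the claim is proved.

It follows that $(\eta_k,w_k)$ converges to $(\xi,w)$ in $\widehat B$. Then $w_k\in S_1$ for large $k$, contrary to our choice.
\end{proof}

\section{Deformations of secant maps}

In this section we assume $(P_{r-1})$ and $(Z_{r-1})$, and we prove Criterion \ref{cri}.

\subsection{Sections of the normal bundle}
We start with a lemma saying that a section which is constant in each variable separately is constant.

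\begin{lemma}\label{constant}
Let $q\geq1$, and let $U\subset V$ be a subspace whose sum with $q+2$ general tangent spaces is direct. Let $s$ be a rational section, on $X^q$, of the bundle with fibers $V/(U+T_y)$. Suppose that for each $l$, and for general fixed values of the $y_i$ with $i\neq l$, the section $s$ is the image of a vector of $V$ independent of $y_l$. Then $s$ is the image of a single vector of $V$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being the hypothesis. Write $y=(y',p)$ with $y'\in X^{q-1}$. For general $p$, the inductive hypothesis applied to $U+T_p$ shows that $s(\,\cdot\,,p)$ is the image of a vector $v(p)$. For general $y'$, the section $s(y',\,\cdot\,)$ is also the image of a vector. Hence
$$v(p)-v(p')\in U+T_p+T_{p'}+T_{y'}$$
for general $(p,p',y')$. Let $y'$ run through the subsets of cardinality $q-1$ of a set of $q$ general points, and intersect. By the assumption on $U$ we get $v(p)-v(p')\in U+T_p+T_{p'}$.

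So the affine subspaces $A_p=v(p)+T_p$ of $V/U$ meet pairwise for general points. Take three general points $p_1,p_2,p_3$, and let $a_{ij}\in A_{p_i}\cap A_{p_j}$. The vectors $a_{12}-a_{13}\in T_{p_1}$, $a_{23}-a_{12}\in T_{p_2}$ and $a_{13}-a_{23}\in T_{p_3}$ add up to zero, so they all vanish. Fixing $p_1$ and $p_2$, we conclude that $a_{12}\in A_p$ for general $p$. Thus $s$ is the image of $a_{12}$.
\end{proof}

A rational section $\nu$ of $N_X$ can be regarded as a homogeneous function of degree one on the cone over $X$, whose value at a vector $v$ over $p$ lies in $V/T_p$. It defines a rational section $\tau(\nu)$ of $N_\beta$ by the rule
$$\tau(\nu)(v_1+\cdots+v_r)=\nu(v_1)+\cdots+\nu(v_r)\quad{\rm mod}\ T_{x_1}+\cdots+T_{x_r},$$
where $v_i$ lies over $x_i$. For an open set $X'\subset X$ we denote by $B(X')$ the open subset of $B^\circ$ where $\xi\subset X'$.

\begin{prop}\label{sections}
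\begin{enumerate}
\item[(i)] We have $H^0(B^\circ,N_\beta(-k))=0$ for $k\geq2$, and the map $V\rightarrow H^0(B^\circ,N_\beta(-1))$ is surjective.
\item[(ii)] Let $\{X^\alpha\}$ be a finite cover of $X$ by non-empty open sets. Let $\phi^\alpha\in H^0(B(X^\alpha),N_\beta)$ be sections all of whose differences $\phi^\alpha-\phi^\gamma$ lie in the image of $\tau$. Then $\phi^\alpha=\tau(\nu^\alpha)$ for some $\nu^\alpha\in H^0(X^\alpha,N_X)$. Moreover $\tau$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the two statements together. In (i) we use the trivial cover, and in (ii) we put $k=0$. Thus $\phi^\alpha$ is a section of $\sN$ on the cone over $B(X^\alpha)$, homogeneous of degree $1-k$.

\smallskip
\emph{Step 1: Laurent expansion.}
Pull $\phi^\alpha$ back to the $(\rc^*)^r$-bundle over $X^r$ of tuples $(v_1,\ldots,v_r)$ of non-zero vectors in the cone over $X$. By Proposition \ref{codim} it is regular in codimension one on the generic fiber, hence on the whole generic fiber. So it is a finite sum
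$$\phi^\alpha=\sum_{j\in\rz^r,\ j_1+\cdots+j_r=1-k}\phi^\alpha_j ,$$
where $\phi_j^\alpha$ is homogeneous of degree $j_i$ in $v_i$. In other words, $\phi_j^\alpha$ is a rational section of $\sN\otimes(L^{j_1}\boxtimes\cdots\boxtimes L^{j_r})$ on $X^r$. The expansion is invariant under permutations of the points. A section $\tau(\nu)$ has components only at the unit vectors $j=e_1,\ldots,e_r$, so all the other components of $\phi^\alpha$ are independent of $\alpha$. Let $m\geq0$ be the least integer such that $j_i\geq-m$ for all $i$ whenever $\phi_j^\alpha\neq0$. It does not depend on $\alpha$.

\smallskip
\emph{Step 2: varying one point.}
Fix a general $x\in X^{r-1}$, contained in all the $X^\alpha$. Let $\sS$ be the vector bundle on $X_x$ with fibers $\spn{x+y}$. The map $(x,y)\mapsto x+y$ to $\sH$ is quasi-finite and dominant. As $x$ is general, Proposition \ref{codim} shows that the preimage of $\widehat B\setminus\widehat B^\circ$ in the total space of $\sS$ has codimension at least two. Consequently $\phi^\alpha$ is regular at the generic point of $\sS|_D$, for every prime divisor $D\subset X_x$ meeting $\pi^{-1}(X^\alpha)$.

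We view $\phi_j^\alpha(x,\,\cdot\,)$ as a rational section of $\sN_x\otimes\pi^*L^{j_r}$. Over $X\setminus x$ the bundle $\sS$ is the direct sum of the $r$ lines. So each $\phi_j^\alpha(x,\,\cdot\,)$ is regular on $X^\alpha\setminus x$. For $j\neq e_r$, the difference $\phi_j^\alpha(x,\,\cdot\,)-\phi_j^\gamma(x,\,\cdot\,)$ is zero or the image of a constant vector. Therefore
\begin{equation}\label{regular}
\phi_j^\alpha(x,\,\cdot\,)\mbox{ is regular on }X\setminus x\mbox{ for all }j\neq e_r .
\end{equation}

Next we bound the poles along $E_i$. Fix vectors $v_l$ over $x_l$ for $l<r$. Let $\widehat y$ be a local frame of $L^{-1}\subset V\otimes\sO_X$ with value $v_i$ at $x_i$, and let $u$ be a local equation of $E_i$. Then $v_1,\ldots,v_{r-1},(\widehat y-v_i)/u$ is a local frame of $\sS$. Writing
$$\sum_{l<r}a_lv_l+a_r\widehat y=\sum_{l<r}b_lv_l+c\,\frac{\widehat y-v_i}{u},$$
we find $c=ua_r$, $b_i=a_i+a_r$, and $b_l=a_l$ for $l\neq i$. In particular $u^2a_ia_r=(ub_i-c)c$ is regular on $\sS$. Hence
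$$\psi=(u^2a_1\cdots a_r)^m\phi^\alpha$$
is regular at the generic point of $\sS|_{E_i}$. By the choice of $m$ it is a polynomial in the $a_l$, and so a polynomial in $b_1,\ldots,b_{r-1},c$. Its coefficients in the latter variables must be regular along $E_i$. Substituting the expressions above, its coefficients in the variables $a_l$ are regular along $E_i$ as well. We conclude that
\begin{equation}\label{poles}
\phi_j^\alpha(x,\,\cdot\,)\mbox{ has a pole of order at most }2m\mbox{ along each }E_i .
\end{equation}

\smallskip
\emph{Step 3: there are no negative exponents.}
Suppose $m\geq1$. By symmetry there is a non-zero component $\phi_j^\alpha$ with $j_r=-m$. By \eqref{regular} and \eqref{poles} it gives a non-zero section of
$$\sN_x\otimes\pi^*L^{-m}(2mE)=\sN_x\otimes L_x^{-m},$$
contradicting Lemma \ref{projection}. So $m=0$. For $k\geq2$ this already shows that $\phi^\alpha=0$. In general, \eqref{regular}, \eqref{poles} and $(Z_{r-1})$ now show that $\phi_j^\alpha(x,\,\cdot\,)$ is the image of a constant vector whenever $j_r=0$. By symmetry, $\phi_j^\alpha$ is constant in this sense in every variable $x_l$ with $j_l=0$.

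\smallskip
\emph{Step 4: conclusion.}
If $k=1$, the only component is the one with $j=0$. Lemma \ref{constant}, with $U=0$ and $q=r$, completes the proof of (i).

If $k=0$, the only components are the $\phi_{e_i}^\alpha$. Apply Lemma \ref{constant} with $U=T_p$ and $q=r-1$. For general $p\in X$ we obtain an element $\nu^\alpha(p)$ of the fiber of $N_X$ whose image is $\phi_{e_r}^\alpha(x,p)$ for general $x$.

Fix a general $z\in X^r$, and let $z^{(1)},\ldots,z^{(r)}$ be its subtuples of length $r-1$. For every $p\notin z$ the scheme $2z\sqcup2p$ is independent, by $(P_{r-1})$. Hence over $X\setminus z$ the natural map
\begin{equation}\label{sub}
N_X\longrightarrow\bigoplus_{i=1}^r\sN_{z^{(i)}}\otimes L
\end{equation}
is the inclusion of a subbundle. It sends $\nu^\alpha$ to the tuple of sections $\phi_{e_r}^\alpha(z^{(i)},\,\cdot\,)$, which are regular on $X^\alpha\setminus z$ by Step 2. So $\nu^\alpha$ is a regular section of $N_X$ on $X^\alpha\setminus z$, and by varying $z$ it is regular on $X^\alpha$. By symmetry $\phi^\alpha=\tau(\nu^\alpha)$. Finally, the injectivity of \eqref{sub} implies that of $\tau$.
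\end{proof}

\subsection{Proof of Criterion \ref{cri}}
We recall the deformation theory of an unramified morphism $f:Y\rightarrow\rp$ from a smooth variety, with fixed target (\emph{cf}. \cite[\S3.4]{Se}). Its deformations have no non-trivial automorphisms. If $A\rightarrow A'$ is a surjection of Artinian local $\rc$-algebras with kernel of length one, then the liftings to $A$ of a given deformation over $A'$ form a torsor under $H^0(Y,N_f)$, when they exist. It follows by induction on the length that two deformations are isomorphic if they are so over a dense open subset of $Y$.

An embedded deformation $\Sigma_A$ of $\Sigma$ induces a deformation of $\beta|_{B^\circ}$, because the \'etale morphism $B^\circ\rightarrow\Sigma$ lifts uniquely to an \'etale morphism to $\Sigma_A$. As $\Sigma_A$ is flat over $A$ with integral fiber, it has no embedded points. So it is the scheme-theoretic image of this deformation.

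An embedded deformation $X'_A$ of an open set $X'\subset X$ induces a deformation of $\beta|_{B(X')}$, by carrying out the construction of $B$ relative to $A$. For $X'=X$, the scheme-theoretic image of this deformation is by definition the \emph{$r$-th secant variety of $X_A$}. We say that $X'_A$ \emph{matches} $\Sigma_A$ if the two induce isomorphic deformations of $\beta|_{B(X')}$. If $X_A$ matches $\Sigma_A$, then $\Sigma_A$ is its secant variety. The converse also holds: if the secant map of $X_A$ factors through $\Sigma_A$, then it is \'etale over $\Sigma_A$ along $B^\circ$, by the fiberwise criterion for flatness.

We show by induction on the length of $A$ that exactly one deformation of $X$ matches $\Sigma_A$. Let $A\rightarrow A'$ be as above, and let $X_{A'}$ be the deformation matching $\Sigma_{A'}$. Cover $X$ by finitely many affine open sets $X^\alpha$. As $X$ is smooth, each $X^\alpha_{A'}$ has a lifting $X_A^\alpha$, and these liftings form a torsor under $H^0(X^\alpha,N_X)$. The deformations of $\beta|_{B(X^\alpha)}$ induced by $\Sigma_A$ and by $X_A^\alpha$ differ by a section
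$$\phi^\alpha\in H^0(B(X^\alpha),N_\beta).$$
Over the reduced schemes, $\beta$ is given by the addition $(v_1,\ldots,v_r)\mapsto\sum v_i$. So changing a lifting by a section $\nu$ of $N_X$ changes the induced deformation of $\beta$ by $\tau(\nu)$. In particular each difference $\phi^\alpha-\phi^\gamma$ lies in the image of $\tau$.

By Proposition \ref{sections}(ii) we have $\phi^\alpha=\tau(\nu^\alpha)$ with $\nu^\alpha$ regular on $X^\alpha$. After changing $X_A^\alpha$ by $\nu^\alpha$, it matches $\Sigma_A$. Since $\tau$ is injective, a matching lifting over any non-empty open set is unique. Hence the $X_A^\alpha$ glue to a deformation $X_A$ matching $\Sigma_A$, and it is the only one.

We have constructed a morphism $\Hilb_\Sigma\rightarrow\Hilb_X$. It is injective, because $\Sigma_A$ is recovered from $X_A$. Both functors are prorepresentable, so it is a closed immersion.

\smallskip
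Next let $R$ be the completed local ring of the Hilbert scheme at $[\Sigma]$, with universal family $\mathcal Y\subset\rp_R$. Our morphism gives a smooth family $\mathcal X\subset\rp_R$. The secant planes of $\mathcal X$ lie in $\mathcal Y$, since this holds modulo every power of the maximal ideal. The geometric fibers of $\mathcal Y$ are integral of dimension $\dim\Sigma$, and the $r$-th secant varieties of the fibers of $\mathcal X$ have the same dimension, as $r$ general double points remain independent. Hence each geometric fiber of $\mathcal Y$ is the $r$-th secant variety of the corresponding fiber of $\mathcal X$. The locus of $r$-th secant varieties of smooth varieties with the Hilbert polynomial of $X$ is constructible, and we have just seen that it contains all generizations of $[\Sigma]$. So it contains a neighborhood of $[\Sigma]$.

\smallskip
Finally, let $Y\subset\rp(V\oplus\rc)$ be a variety whose scheme-theoretic intersection with the hyperplane $\rp=\{t=0\}$ is $\Sigma$. We argue as in the smooth case \cite{Lv}. For $v\in V$, let $C_v$ be the cone over $\Sigma$ with vertex $[v:1]$. If $Y$ and $C_v$ agree modulo $t^k$, then their ideals modulo $t^{k+1}$ differ by a section of $N_\Sigma(-k)$. This sheaf is torsion-free, so $H^0(\Sigma,N_\Sigma(-k))$ injects into $H^0(B^\circ,N_\beta(-k))$. For $k=1$, translating the vertex by a vector changes the difference by the corresponding constant section, up to sign. By Proposition \ref{sections}(i) we can thus choose $v$ so that $Y$ and $C_v$ agree modulo $t^2$, and then they agree modulo all powers of $t$. Both are integral, so $Y=C_v$. \qed

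\begin{cor}\label{rigid}
If in addition $H^1(X,T_X)=H^1(X,\sO_X)=0$, where $T_X$ is the tangent bundle, then $\Sigma$ is rigid.
\end{cor}

\begin{proof}
The pair $(X,L)$ has no non-trivial first-order deformations, and $X$ is embedded by a complete linear system. So every first-order embedded deformation of $X$ is induced by an element of $\mathfrak{pgl}(V)$. By the criterion the same is true for $\Sigma$. Hence the orbit of $[\Sigma]$ has the same dimension as the tangent space to the Hilbert scheme at $[\Sigma]$.
\end{proof}

\section{Deformations of $\sigma_r(X)$}

We now verify the hypotheses of Criterion \ref{cri} in dimension $n\geq2$.

\subsection{Clusters and general double points}
The following result upgrades the independence of general double points to property $(P_k)$, at the cost of a few points. Put $M=\det\sP^1(L)=\omega_X\otimes L^{n+1}$. This line bundle is globally generated, and we write $(M^n)$ for its top self-intersection number.

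\begin{prop}\label{count}
Let $k\geq0$ and $m\geq2$ be integers such that:
\begin{enumerate}
\item[(i)] $(P_{m-1})$ holds;
\item[(ii)] $k+4nm+4n+4$ general double points are independent;
\item[(iii)] $\binom{k+m}{m}>4^{4n}(M^n)^4$.
\end{enumerate}
Then $(P_k)$ holds.
\end{prop}

\begin{proof}
Put $\ell=4n+4$ and $b=4^{4n}(M^n)^4$. By $(P_0)$ all $4$-clusters are independent, so their spans form an irreducible closed subvariety $G$ of the Grassmannian ${\rm Gr}(\ell,V)$. By $(P_1)$, for general $p\in X$ and every $4$-cluster $Z$ we have
\begin{equation}\label{disjoint}
p\notin Z\quad\Longleftrightarrow\quad\spn Z\cap T_p=0 .
\end{equation}
In particular four general points are determined by the span of their tangent spaces. So the rational map $X^4\dashrightarrow G$ is generically finite, and $\dim G=4n$. In Pl\"ucker coordinates this map is given by sections of the globally generated line bundle $M^{\boxtimes4}$. Hence
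$$\deg G\leq\frac{(4n)!}{(n!)^4}(M^n)^4\leq b .$$
For a subspace $T\subset V$, the set $\{W\in G\,|\,W\cap T\neq0\}$ is a linear section of $G$, because it is defined by the vanishing of $\wedge^\ell W\rightarrow\wedge^\ell(V/T)$. By the refined B\'ezout theorem \cite[Example 12.3.1]{Fu} it has at most $b$ irreducible components.

Let $K\subset\rc$ be a countable algebraically closed field of definition of $(X,L)$, and let $x_1,x_2,\ldots$ be independent generic points of $X$ over $K$. For a finite set $S$ of indices put $x_S=(x_i)_{i\in S}$ and
$$F_S=\big\{W\in G\,\big|\,W\cap T_{x_S}\neq0,\ \ W\cap T_{x_i}=0\mbox{ for all }i\in S\big\}.$$
This is an open subset of a linear section as above. Its dimension $\delta(|S|)$ depends only on $|S|$, where we set $\dim\emptyset=-1$. By (i) and \eqref{disjoint} we have $\delta(j)=-1$ for $j<m$. The set of tuples violating $(P_k)$ is constructible, so by (ii) and \eqref{disjoint} it is enough to prove that $\delta(k)=-1$.

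We will use the following consequence of the additivity of transcendence degrees. Let $\Gamma\subset G$ be an irreducible variety defined over the algebraic closure of $K(x_S)$. Let $W$ be a point of $\Gamma$ which is generic over the algebraic closure of $K(x_1,x_2,\ldots)$. Then
\begin{equation}\label{generic}
x_i\mbox{ is a generic point of }X\mbox{ over }K(x_S,W)\mbox{ for all }i\notin S .
\end{equation}
Apply this to the closure of a component of $F_S$. Together with \eqref{disjoint}, it shows that a dense open subset of the component lies in $F_{S'}$ for any given $S'\supset S$. In particular $\delta$ is non-decreasing.

Suppose that $\delta(k)\geq0$. The $4n+2$ numbers $\delta(k+im)$, $0\leq i\leq4n+1$, lie between $0$ and $4n$. So there is an $s$ with
$$k\leq s\leq k+4nm\quad\mbox{ and }\quad\delta(s)=\delta(s+m)=:\delta_0 .$$
Let $j$ be the least integer with $\delta(j)=\delta_0$. Then $m\leq j\leq s$. Put $I=\{1,\ldots,s+m\}$. For each $S\subset I$ of cardinality $j$, let $\Gamma_S$ be the closure of a component of $F_S$ of dimension $\delta_0$. A dense open subset of $\Gamma_S$ lies in $F_I$, which also has dimension $\delta_0$. Hence $\Gamma_S$ is an irreducible component of the linear section $\{W\in G\,|\,W\cap T_{x_I}\neq0\}$. But
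$$\binom{s+m}{j}\geq\binom{s+m}{m}\geq\binom{k+m}{m}>b ,$$
so $\Gamma_S=\Gamma_{S'}$ for two different subsets $S$ and $S'$.

Choose $i\in S\setminus S'$, and a point $W\in\Gamma_S$ generic in the above sense. Then $W\in F_S$. On the other hand $W\notin F_{S\setminus\{i\}}$, since the latter set has dimension less than $\delta_0$. So $W$ meets $T_{x_S}$ non-trivially, but meets $T_{x_{S\setminus\{i\}}}$ trivially. It follows that the subspace
$$U=W+T_{x_{S\setminus\{i\}}}$$
satisfies $U\cap T_{x_i}\neq0$. Now $\Gamma_S=\Gamma_{S'}$ is defined over the algebraic closure of $K(x_{I\setminus\{i\}})$. By \eqref{generic}, the point $x_i$ is generic over a field of definition of $U$. Therefore $U\cap T_p\neq0$ for \emph{all} $p\in X$.

Add to $U$ the space $T_{x_i}$ and the tangent spaces at $\ell$ further generic points. Each of them raises the dimension by at most $n$. The sum contains $j+\ell$ generic tangent spaces, and has dimension at most
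$$\ell+(j-1)(n+1)+(\ell+1)n=(j+\ell)(n+1)-1 .$$
As $j+\ell\leq k+4nm+4n+4$, this contradicts (ii).
\end{proof}

\subsection{Normal bundles of tangential projections}

\begin{prop}\label{zak}
Let $n\geq2$ and assume $(P_k)$. If $H^{n-1}(X,\Omega_X\otimes\omega_X\otimes L\otimes\sI_x)=0$ for general $x\in X^k$, then $(Z_k)$ holds.
\end{prop}

\begin{proof}
On a smooth projective variety $Y$ of dimension $n\geq 2$ with an ample line bundle $L'$, the bundle $\sP^1(L')^\vee$ is an extension of $\Omega_Y^\vee\otimes L'^{-1}$ by $L'^{-1}$. By Kodaira vanishing and Serre duality,
\begin{equation}\label{kodaira}
H^{n-1}(Y,\Omega_Y\otimes\omega_Y\otimes L')=0\quad\Longrightarrow\quad H^1(Y,\sP^1(L')^\vee)=0 .
\end{equation}

Let $n\geq3$. Then the hypothesis is unchanged if we drop $\sI_x$, and removing finitely many points does not affect $H^1$ of a vector bundle. So \eqref{kodaira} gives $H^1(X\setminus x,\sP^1(L)^\vee)=0$. Restricting \eqref{normal} to $X\setminus x$, we see that every section of $\sN_x$ comes from $V_x$.

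Let $n=2$. The line bundle $L_x$ is ample by Lemma \ref{projection}. By \eqref{normal} and \eqref{kodaira} it suffices to prove the vanishing of $H^1(X_x,\Omega_{X_x}\otimes\omega_{X_x}\otimes L_x)$. Tensor the sequence
$$0\longrightarrow\pi^*\Omega_X\longrightarrow\Omega_{X_x}\longrightarrow\Omega_E\longrightarrow0$$
with $\omega_{X_x}\otimes L_x=\pi^*(\omega_X\otimes L)(-E)$. The last term becomes $\bigoplus\sO_{E_i}(-1)$, which has no cohomology. Since $\mathbf R\pi_*\sO(-E)=\sI_x$, the group in question is $H^1(X,\Omega_X\otimes\omega_X\otimes L\otimes\sI_x)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}
Put $R=\lfloor h^0(X,H^d)/(n+1)\rfloor$ and $k=R-24n-4$, so that $r-1\leq k$. We apply Proposition \ref{count} with $m=5$. For large $d$ every subscheme of length at most $8(n+1)$ is independent, which gives (i). By \cite[Theorem 1.1]{AH2}, for all large $d$ the restriction of $H^0(X,H^d)$ to any number of general double points has maximal rank. As $k+4nm+4n+4=R$, this gives (ii). Finally $\binom{k+5}{5}$ grows like $d^{5n}$, while $(M^n)^4$ grows like $d^{4n}$, so (iii) holds for large $d$. Hence $(P_k)$ holds, and with it $(P_{r-1})$.

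For large $d$ we have $H^{n-1}(X,\Omega_X\otimes\omega_X\otimes H^d)=0$ by Serre vanishing. If $n\geq3$, Proposition \ref{zak} gives $(Z_{r-1})$. If $n=2$, we need in addition that the sections of $\Omega_X\otimes\omega_X\otimes H^d$ take arbitrary values at $r-1$ general points. Fix $a$ such that $\Omega_X\otimes\omega_X\otimes H^a$ is globally generated. It is then enough that the points impose independent conditions on $|H^{d-a}|$, that is,
\begin{equation}\label{simple}
r-1\leq h^0(X,H^{d-a}).
\end{equation}
This holds for large $d$ because $r\leq h^0(X,H^d)/3$.

None of these lower bounds on $d$ involves $r$, and the theorem follows from Criterion \ref{cri}. \qed

\section{Rigidity of secant varieties of Veronese varieties}

In this section $X=\rp^n$ and $L=\sO(d)$, with $n\geq2$ and $d\geq13$. We use the theorem of Alexander and Hirschowitz \cite{AH1} in the following form: if $e\geq5$ and $k(n+1)\leq\binom{n+e}{n}$, then $k$ general double points impose independent conditions on forms of degree $e$.

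\begin{lemma}\label{small}
If $k(n+1)\leq\binom{n+d-8}{n}$, then $(P_k)$ holds.
\end{lemma}

\begin{proof}
For general $x\in X^k$ the scheme $2x$ imposes independent conditions in degree $d-8$. So it does in degree $d$, and $\sI_{2x}(d-7)$ is globally generated by Castelnuovo--Mumford regularity. Let $Z$ be a $4$-cluster disjoint from $x$. There is a form $f$ of degree $d-7$ vanishing on $2x$ and at no point of $Z$.

The ideal of four double points is a product of eight maximal ideals. Passing to the limit, $Z$ is contained in a union of fat points whose multiplicities add up to $8$. Such a union imposes independent conditions on forms of degree $7$. Hence the multiples of $f$ of degree $d$ surject onto $H^0(Z,\sO_Z(d))$, and $2x\sqcup Z$ is independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{veronese}]
In case (a), property $(P_{r-1})$ is Lemma \ref{small}. In case (b) we apply Proposition \ref{count} with
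$$m=4n,\qquad k=\lfloor N/(n+1)\rfloor-16n^2-4n-4\geq r-1 .$$
For $n\geq2$ we have $(4n-1)(n+1)\leq\binom{n+5}{5}$, so (i) follows from Lemma \ref{small}. Condition (ii) follows from the theorem of Alexander and Hirschowitz. The assumption on $N$ gives
$$k\geq16d(n+1)^2-16(n+1)^2\geq16n(n+1)(d-1).$$
As $M=\sO((n+1)(d-1))$, we obtain
$$\binom{k+m}{m}>\Big(\frac{k}{4n}\Big)^{4n}\geq\big(4(n+1)(d-1)\big)^{4n}=4^{4n}(M^n)^4 ,$$
which is (iii). Thus $(P_{r-1})$ holds in both cases.

By Bott's formula $H^{n-1}(\rp^n,\Omega_{\rp^n}(d-n-1))=0$. For $n=2$ we can take $a=5$ in \eqref{simple}, and the inequality holds because $r-1\leq\frac13\binom{d+2}{2}\leq\binom{d-3}{2}$. So Proposition \ref{zak} gives $(Z_{r-1})$. The theorem now follows from Criterion \ref{cri} and Corollary \ref{rigid}.
\end{proof}

In the same way, the proof of Theorem \ref{main} and Corollary \ref{rigid} show that $\sigma_r(X)$ is rigid, in the range of that theorem, for every rational homogeneous variety $X$ of dimension at least two. This includes Segre--Veronese varieties of large degree.

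\section{Deformations of secant varieties of curves}

Let $C$, $L$ and $r$ be as in Theorem \ref{curves}. For $x\in C^{r-1}$ the line bundle $L_x=L(-2x)$ has degree at least $8g-7\geq2g+7$. So it separates any divisor of degree $8$, and $(P_{r-1})$ holds. Property $(Z_{r-1})$ for non-hyperelliptic curves of large degree goes back to Mumford \cite{Mu}; see also \cite{Wa}. We include a short proof with an explicit bound.

\begin{lemma}\label{gauss}
Property $(Z_{r-1})$ holds.
\end{lemma}

\begin{proof}
By \eqref{normal} and Serre duality, we need the surjectivity of
$$H^0(\omega_C)\otimes H^0(L_x)\longrightarrow H^0(\omega_C\otimes\sP^1(L_x)).$$
This is the restriction of sections of $\omega_C\boxtimes L_x$ to the double diagonal of $C\times C$. So its target can also be written as $H^0(\sP^1(\omega_C)\otimes L_x)$. As $C$ is not hyperelliptic, the map $H^0(\omega_C)\otimes\sO_C\rightarrow\sP^1(\omega_C)$ is surjective. Let $F$ be its kernel. It suffices to show that
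$$H^1(F\otimes L_x)^\vee={\rm Hom}(L_x\otimes\omega_C^{-1},F^\vee)=0 .$$
The bundle $F^\vee$ is globally generated of degree $6g-6$, so its invertible subsheaves have degree at most $6g-6$. But $\deg(L_x\otimes\omega_C^{-1})\geq6g-5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Since $\deg L\geq2g+2r-1$, the following results of Ein, Niu and Park apply (\cite[Theorems 1.1 and 1.2]{ENP1} and \cite[\S\S2--3]{ENP2}). The variety $\Sigma$ is normal and arithmetically Cohen--Macaulay of dimension $2r-1$. The projective bundle of secant planes over the $r$-th symmetric product of $C$ maps onto $\Sigma$, isomorphically over $\Sigma\setminus\sigma_{r-1}(C)$.

Criterion \ref{cri} gives a closed immersion $\Hilb_\Sigma\hookrightarrow\Hilb_C$, and $\Hilb_C$ is smooth because $H^1(C,L)=0$. To prove equality it is enough to show that $\Hilb_\Sigma$ contains the completion of every smooth algebraic curve germ $T$ through $[C]$ in the Hilbert scheme.

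Let $\mathcal Y\subset\rp\times T$ be the image of the relative bundle of secant planes. It is integral and flat over $T$, and its central fiber is supported on $\Sigma$. Over a general point of $\Sigma$ the relative secant map is proper with a single reduced point as fiber, so it is a closed immersion there. Hence the central fiber of $\mathcal Y$ is generically reduced. Its reduction is normal, so by Hironaka's lemma \cite[III, Lemma 9.12]{Ha} it is reduced. Thus $\mathcal Y$ is a flat deformation of $\Sigma$, and it matches the given deformation of $C$. This proves $\Hilb_\Sigma\simeq\Hilb_C$.

As $\Sigma$ is arithmetically Cohen--Macaulay of dimension at least three, we have
$$H^1(\sO_\Sigma)=H^2(\sO_\Sigma)=H^1(\sO_\Sigma(1))=0\quad\mbox{ and }\quad H^0(\sO_\Sigma(1))=V^\vee .$$
So $\sO_\Sigma(1)$ extends uniquely to every infinitesimal deformation of $\Sigma$, and its sections lift. Therefore $\Def_\Sigma(A)$ is the quotient of $\Hilb_\Sigma(A)$ by the group of projective transformations over $A$ that reduce to the identity. In the same way $\Def_{(C,L)}(A)$ is the quotient of $\Hilb_C(A)$ by this group. Forming secant varieties commutes with projective transformations, so $\Def_\Sigma\simeq\Def_{(C,L)}$. The latter functor is smooth, with tangent space of dimension $(3g-3)+g$.
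\end{proof}

\end{document}
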